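\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,text={150mm,230mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\kM}{\mathfrak{M}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Hyperbolicity of moduli spaces via cyclic covers]
{Hyperbolicity of coarse moduli spaces\\ via a maximum principle on cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Deng's theorem that the coarse moduli spaces of
canonically polarized manifolds and of polarized Calabi--Yau manifolds are
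Kobayashi $V$-hyperbolic. It follows that a smooth family of such manifolds
is isotrivial if its base has zero Kobayashi pseudo distance. The proof is a
maximum principle in which a pluricanonical form varies together with the
point of the disk. The only curvature formula it needs is the classical one of
Griffiths. K\"ahler--Einstein metrics, higher Weil--Petersson metrics,
positivity theorems for direct images and degenerations of Hodge structures
are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main theorems}
Campana \cite{Cam04} calls a connected complex manifold $Y$
\emph{$H$-special} when its Kobayashi pseudo distance $d_Y$ is zero. The aim
of this paper is to give a simple proof of the following theorem of Deng, and
of the hyperbolicity theorem behind it.

\begin{main}[{\cite[Theorem 1]{Den19}}]\label{main:isotrivial}
A smooth proper family of canonically polarized manifolds, or of polarized
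Calabi--Yau manifolds, over an $H$-special complex manifold is isotrivial:
all its fibers are isomorphic.
\end{main}

Let $\kM_H$ be the coarse moduli space of either class of manifolds, with
dimension $n\geq1$ and Hilbert polynomial $H$. Locally it is the quotient of a
Kuranishi space, possibly singular, by a finite group. A holomorphic map to
$\kM_H$ is a \emph{$V$-morphism} if it lifts locally to these Kuranishi
spaces. Kobayashi's construction, carried out with such maps only, gives a
pseudo distance $d^V$ on $\kM_H$; see \S\ref{sec:V}.

\begin{main}[{\cite[Theorems 2 and 3]{Den19}}]\label{main}
In both cases $\kM_H$ is Kobayashi $V$-hyperbolic, that is, $d^V(x,x')>0$ for
all $x\neq x'$. Consequently $\kM_H$ receives no non-constant $V$-morphism
from an $H$-special manifold.
\end{main}

We deduce both theorems from one estimate. Let $s\in H^0(X,K_X^m)$ be
transverse to the zero section, where $m\geq2$ if $K_X$ is ample and $m=1$ if
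$X$ is Calabi--Yau. The root $\sigma_s=s^{1/m}$ is a holomorphic $n$-form on a
smooth cyclic cover $Z_s$ of $X$. Contraction with it defines a map
$\rho_s:H^1(X,T_X)\to H^{n-1,1}(Z_s)$, which is injective
(\S\ref{sec:cover}).

\begin{main}\label{main:Schwarz}
Let $\gamma:\bD\to\kM_H$ be a $V$-morphism and let $t\in\bD$. Let $X_t$ be the
fiber and $\kappa_t\in H^1(X_t,T_{X_t})$ the Kodaira--Spencer class of
$\partial/\partial t$ given by a local lift of $\gamma$. Then for every $s$ as
above on $X_t$, the Hodge norms on $Z_s$ satisfy
\[
\|\rho_s(\kappa_t)\|\leq\frac{2n}{1-|t|^2}\,\|\sigma_s\|.
\]
\end{main}

If one extends $s$ over the whole disk, two difficulties appear. The covers
become singular at some points, and a positivity theorem is needed to control
$\|\sigma_s\|$. We avoid both by maximizing over all pairs $(t,s)$. The
quantity to be maximized is bounded, by a volume estimate, so a small power of
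the discriminant keeps the maximum away from the singular covers. At the
maximum we are free to choose the first derivative of $s$. We choose it so that
$\sigma_s$ is parallel for the Chern connection at that point, and this
replaces the positivity theorem.

\subsection{Related results}
Theorem \ref{main:isotrivial} is the hyperbolic counterpart of Campana's
isotriviality conjecture, which was proved by Taji \cite{Taj16}. We know of two
earlier methods for proving hyperbolicity in the canonically polarized case.

The first is that of Schumacher \cite{Sch12,Sch17} and To--Yeung \cite{TY15},
on which Deng's proof rests. It uses the K\"ahler--Einstein metrics of the
fibers, the positivity of the metric they induce on the relative canonical
bundle, a curvature computation for the higher Weil--Petersson metrics, and an
estimate at the points where $h^p(\wedge^pT_{X_t})$ jumps.
Berndtsson--P\u{a}un--Wang \cite{BPW22} found a lighter form of the curvature
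computation, which they again apply to the K\"ahler--Einstein metrics. In
\cite{Den19} the Calabi--Yau case is treated by a separate argument.

The second method is due to Viehweg--Zuo \cite{VZ03}, who proved Brody
hyperbolicity by means of cyclic covers. Deng \cite{Den22} developed it into a
proof of Kobayashi hyperbolicity for smooth quasi-projective bases of
effectively parametrized families. It uses a compactification, a form of
semistable reduction, positivity of direct images, and the asymptotics of Hodge
metrics.

The proof below needs none of these tools except the cyclic cover, and it
handles both classes of manifolds at once. Apart from the existence of $\kM_H$,
which the statement presupposes, it relies on the Hodge theory of smooth
families (\S\ref{sec:Hodge}) and on the classical theorems of Bertini, Grauert,
Remmert and Kodaira--Akizuki--Nakano.

Several of its ideas are borrowed. The classes $u_p$ of \S\ref{sec:norms} and
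Lemma \ref{lem:injective} come from Viehweg--Zuo \cite{VZ03}. Playing
consecutive iterates of the Kodaira--Spencer class against each other is due to
Schumacher, and the Cauchy--Schwarz step in Lemma \ref{lem:parallel} is that of
To--Yeung. We represent cohomology classes by forms on the total space as in
\cite{BPW22}. Testing a supremum by a supporting metric goes back to Ahlfors
\cite{Ahl38}, and to Royden \cite{Roy71} for Teichm\"uller space. A maximum
over both the point and the Hodge index is used by Hu--L\"u--Zuo
\cite[Lemma 4.1]{HLZ26}, for a variation of Hodge structure defined on the
whole disk. Mourougane--Takayama \cite{MT07} applied Griffiths' formula to
moving cyclic covers to prove positivity of adjoint direct images, and the
first inequality of Lemma \ref{lem:parallel} is a pointwise relative of the
positivity of pluricanonical direct images \cite{PT18}. What appears to be new
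is the maximum principle over the pairs $(t,s)$, with the choice of derivative
that makes it work.

The paper \cite{Den19} contains two further results on Calabi--Yau manifolds.
One is the existence of a negatively curved K\"ahler $V$-metric, which we do
not need; its standard proof is recalled in Remark \ref{rem:CY}. The other, a
bound for the variation by the essential dimension of the base, is independent
of the theorems above and is not discussed here.

\subsection*{Conventions}
Calabi--Yau means projective, simply connected and with trivial canonical
bundle. A \emph{family} is a proper smooth morphism $f:\sX\to S$ onto a reduced
complex space, with connected fibers of dimension $n$, together with a line
bundle $L$ that is ample on the fibers. We write $K$ for $K_{\sX/S}$ and for
its restriction to a fiber; in the canonically polarized case $L=K$. The unit
disk $\bD$ carries the Poincar\'e metric $|dt|/(1-|t|^2)$, and
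$\Delta=\partial^2/\partial t\,\partial\bar t$.

\section{Preliminaries}

\subsection{The moduli space as a complex $V$-space}\label{sec:V}
We recall how Fujiki and Schumacher \cite{FS90} construct $\kM_H$. It is a
Hausdorff reduced complex space with a basis of open sets $U=S/G$, which we
call \emph{charts}. Here $S$ is the reduced base of a Kuranishi family of
polarized manifolds, and $G$ is a finite group acting by automorphisms of that
family. An inclusion of charts $U'\subset U$ lifts to an open embedding
$S'\to S$ which identifies the two families over $S'$
\cite[Lemma 5.5]{FS90}. Each point of $\kM_H$ is the image of the base point
$o$ of some such $S$, and the Kodaira--Spencer map is injective on the Zariski
tangent space $T_oS$.

A holomorphic map $\varphi:Y\to\kM_H$ is a \emph{$V$-morphism} if near each
point it lifts holomorphically to some $S$. For $Y=\bD$ we call it a
\emph{$V$-disk}. A \emph{chain} from $x$ to $x'$ consists of $V$-disks
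$\gamma_1,\dots,\gamma_l$ and points $a_i,b_i\in\bD$ with $\gamma_1(a_1)=x$,
$\gamma_i(b_i)=\gamma_{i+1}(a_{i+1})$ and $\gamma_l(b_l)=x'$. By definition,
$d^V(x,x')$ is the infimum of $\sum_i d_\bD(a_i,b_i)$ over all chains. A
$V$-morphism $\varphi$ sends holomorphic disks to $V$-disks, so
\begin{equation}\label{eq:decreasing}
d^V(\varphi(a),\varphi(b))\leq d_Y(a,b)\qquad(a,b\in Y).
\end{equation}

The following elementary fact is also used in \cite{Den19}.

\begin{lemma}\label{lem:lift}
Let $\gamma$ be a $V$-disk and $U=S/G$ any chart containing $\gamma(t_0)$. Then
$\gamma$ lifts to $S$ near $t_0$. All local lifts, to whichever chart, induce
isomorphic germs of families at $t_0$.
\end{lemma}

\begin{proof}
Let $\tau$ be a lift to some chart $U_1=S_1/G_1$, and take a chart
$U'=S'/G'\subset U\cap U_1$ containing $\gamma(t_0)$. After composition with an
element of $G_1$, the map $\tau$ takes values in $S'\subset S_1$ near $t_0$.
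Composing with $S'\to S$ gives a lift to $S$ which induces the same family as
$\tau$. Finally, let $\tau_1,\tau_2$ be two lifts to $S$ on a small disk. The
finitely many analytic sets $\{g\tau_1=\tau_2\}$, $g\in G$, cover this disk,
so one of them is the whole disk.
\end{proof}

\subsection{Hodge bundles}\label{sec:Hodge}
Let $\beta$ be a $\db$-closed $(n-p,p)$-form on a compact K\"ahler $n$-fold.
The \emph{Hodge norm} $\|[\beta]\|$ of its Dolbeault class is the $L^2$ norm of
its harmonic part. It depends on the metric only through the K\"ahler class,
for which we always take the polarization, and it is at most
$\|\beta\|_{L^2}$. We use three standard facts.

\smallskip\noindent\textbf{(H1)}
\emph{If the forms $\beta_b$ on the fibers of a family depend continuously on
$b$, then so does $\|[\beta_b]\|$.} Indeed, locally on the base, singular or
not, the fibers are a single smooth manifold with a continuously varying
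K\"ahler structure. The harmonic projection on $n$-forms has constant rank, so
it varies continuously; see \cite[Chapter 9]{Voi02}.

\smallskip
Now let $\sZ\to C$ be a family over a disk with coordinate $t$. The spaces
$H^{n-p,p}(Z_t)$ form a hermitian holomorphic bundle $E^p$. On sections of
$E^p$, the Gauss--Manin derivative along $\partial/\partial t$ is $D'+\theta$,
where $D'$ is the Chern derivative and $\theta:E^p\to E^{p+1}$ is a holomorphic
bundle map. The Cartan--Lie formula computes both terms
\cite[Proposition 9.14 and \S10.2]{Voi02}:

\smallskip\noindent\textbf{(H2)}
\emph{Let $\beta$ be a smooth $(n-p,p)$-form on $\sZ$ with
$\db\beta=dt\wedge\beta'$. Then $u=[\beta|_{Z_t}]$ is a holomorphic section of
$E^p$, and $\theta u=[\beta'|_{Z_t}]$. If $p=0$ and
$\partial\beta=dt\wedge\eta$, then $D'u$ is the orthogonal projection of
$\eta|_{Z_t}$ onto the holomorphic $n$-forms.}

\smallskip
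By Griffiths \cite[Theorem 5.2]{Gri70}, the curvature of $E^p$ evaluated on $u$
is $\|\theta u\|^2-\|\theta^*u\|^2$. This is usually stated for primitive
cohomology, and it passes to $E^p$ because the Lefschetz decomposition is flat
and orthogonal. Hence:

\smallskip\noindent\textbf{(H3)}
\emph{At a point where a holomorphic section $u$ of $E^p$ is non-zero,
\[
\Delta\log\|u\|^2\geq\frac{\|\theta^*u\|^2-\|\theta u\|^2}{\|u\|^2},
\]
with equality if $D'u=0$ at that point.}

\section{A Schwarz lemma for $V$-disks}

In this section $m=1$ in the Calabi--Yau case, and $m\geq2$ is any fixed
integer in the canonically polarized case. The dimension $h^0(K^m)$ is then
locally constant in families: it is $1$ in the first case, and $\chi(K^m)$ in
the second by Kodaira vanishing. By Grauert's theorem the spaces $H^0(K^m)$
form a holomorphic vector bundle on the base. In particular, every section of
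$K^m$ on a fiber extends to the nearby fibers.

\subsection{Cyclic covers}\label{sec:cover}
Let $X$ be one of our manifolds. Call $s\in H^0(X,K^m)$ \emph{regular} if it is
transverse to the zero section, so that its divisor $D$ is smooth or empty. Let
$\pi$ be the projection from the total space of $K$, and let $y$ be the
tautological section of $\pi^*K$. In a local frame of $K$ we regard $y$ and $s$
as functions. For regular $s$, the hypersurface
\[
Z_s=\{y^m=\pi^*s\}
\]
is smooth and finite of degree $m$ over $X$. We polarize it by $\pi^*L$. The
$m$-th roots of unity act by $y\mapsto\zeta y$, and we call $\beta$ an
\emph{eigenform} if $\zeta^*\beta=\zeta\beta$ for all of them.

A $K^{-1}$-valued form $\alpha$ on $X$ gives a scalar eigenform
$y\,\pi^*\alpha$. The section $1$ of $\Omega^n_X\otimes K^{-1}$ gives in this
way a holomorphic $n$-form $\sigma_s$ on $Z_s$, with
\begin{equation}\label{eq:N0}
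\|\sigma_s\|^2=m\int_X|s|^{2/m}.
\end{equation}
Near a point of $D$, choose coordinates with $s=z_1$. Then $y,z_2,\dots,z_n$
are coordinates on $Z_s$, and $y\,dz_1=my^m\,dy$. Therefore
\begin{equation}\label{eq:div}
\operatorname{div}(\sigma_s)=\pi^*D.
\end{equation}
The same operation $\alpha\mapsto y\,\pi^*\alpha$ defines
\[
\rho_s:H^1(X,T_X)=H^1(X,\Omega_X^{n-1}\otimes K^{-1})\longrightarrow
H^1(Z_s,\Omega^{n-1}_{Z_s}).
\]

\begin{lemma}\label{lem:injective}
The map $\rho_s$ is injective.
\end{lemma}

\begin{proof}
In the Calabi--Yau case $Z_s\simeq X$ and $y$ vanishes nowhere, so $\rho_s$ is
an isomorphism. Suppose that $K$ is ample. In the above coordinates, the
holomorphic eigenforms are generated over $\mathscr{O}_X$ by the forms
$y\,dz_I$ and $dy\wedge dz_I=\frac ym\frac{dz_1}{z_1}\wedge dz_I$, where
$1\notin I$. Thus $\alpha\mapsto y\,\pi^*\alpha$ identifies
$\Omega^{n-1}_X(\log D)\otimes K^{-1}$ with a direct summand of
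$\pi_*\Omega^{n-1}_{Z_s}$. As $\pi$ is finite on $Z_s$, the residue sequence
\[
0\to\Omega_X^{n-1}\otimes K^{-1}\to\Omega_X^{n-1}(\log D)\otimes K^{-1}
\to\Omega_D^{n-2}\otimes K^{-1}\to0
\]
shows that $\ker\rho_s$ is a quotient of $H^0(D,\Omega_D^{n-2}\otimes K^{-1})$.
For $n=1$ the last sheaf is zero. For $n\geq2$ the group vanishes by the
Kodaira--Akizuki--Nakano theorem, since $K|_D$ is ample and $n-2<\dim D$.
\end{proof}

\subsection{Hodge norms of the iterated classes}\label{sec:norms}
Let $\sX\to C$ be a family of our manifolds over a small disk with center $a$.
Trivialize the bundle of the spaces $H^0(X_t,K^m)$ as $C\times W$. Let
$B\subset C\times W$ be the open set of pairs $(t,s)$ such that $s$ is regular
on $X_t$.

Choose a smooth $(1,0)$-vector field $v$ on $\sX$ with $dt(v)=1$. Let $e$ be
the holomorphic $K^{-1}$-valued $(n+1)$-form on $\sX$ given locally by
$dt\wedge dz\otimes(dz)^{-1}$, where $dz=dz_1\wedge\dots\wedge dz_n$. Define
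$K^{-1}$-valued $(n-p,p)$-forms on $\sX$ by
\[
\alpha_0=\iota_ve,\qquad\alpha_{p+1}=\iota_v\db\alpha_p.
\]
Then $\alpha_{n+1}=0$, and
\begin{equation}\label{eq:alpha}
\db\alpha_p=dt\wedge\alpha_{p+1}.
\end{equation}
Indeed, \eqref{eq:alpha} is equivalent to $dt\wedge\db\alpha_p=0$. This holds
for $p=0$ because $dt\wedge\alpha_0=e$ is holomorphic, and applying $\db$ to
\eqref{eq:alpha} gives it for $p+1$. On $X_t$, the form $\alpha_0$ restricts to
$1$. The form $\alpha_1$ restricts, up to sign, to the representative
$\db v|_{X_t}$ of the Kodaira--Spencer class $\kappa_t$.

Put $\beta_p=y\,\pi^*\alpha_p$. These are smooth forms on the total space of
$K_{\sX/C}$, independent of $s$, and $\db\beta_p=dt\wedge\beta_{p+1}$. For
$(t,s)\in B$ set
\[
u_p=[\beta_p|_{Z_s}]\in H^{n-p,p}(Z_s),\qquad N_p(t,s)=\|u_p\|^2.
\]
Thus
\[
N_0=\|\sigma_s\|^2,\qquad N_1=\|\rho_s(\kappa_t)\|^2,\qquad N_{n+1}=0.
\]
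The functions $N_p$ are continuous on $B$ by (H1). Rescaling $y$ shows that
$N_p(t,\lambda s)=|\lambda|^{2/m}N_p(t,s)$. By \eqref{eq:N0}, $N_0$ extends to
a positive continuous function on $C\times(W\setminus\{0\})$.

Along a local holomorphic section $t\mapsto(t,s(t))$ of $B$, the covers
$Z_{s(t)}$ form a family. By (H2) the $u_p$ are holomorphic sections of its
Hodge bundles, and $u_{p+1}=\theta u_p$. In particular $u_p=\theta^p\sigma_s$
does not depend on $v$.

The next lemma is all that we need to know about the singular covers.

\begin{lemma}\label{lem:bounded}
After shrinking $C$ around $a$, the following hold.
\begin{enumerate}
\item The functions $N_p/N_0$ are bounded on $B$.
\item If $B\neq\emptyset$, there is a holomorphic function $P\not\equiv0$ on
$C\times W$ which is a homogeneous polynomial in $s$ and vanishes outside $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that all data are defined near $\overline C$, and that
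$c_1(L)$ is represented by a $(1,1)$-form $\omega_0$ which is positive on the
fibers. Fix any hermitian metric on $K$ and put
$\omega=\pi^*\omega_0+i\partial\db|y|^2$. On the total space of $K_{X_t}$ this
form is positive along the zero section. By compactness it is positive on the
tube $|y|\leq\delta$, for some $\delta>0$ and all $t\in\overline C$, and
$|\beta_p|_\omega\leq A$ on these tubes for some constant $A$.

Let $(t,s)\in B$. By homogeneity we may assume that $\max_{X_t}|s|=\delta^m$.
Then $Z_s$ lies in the tube, and $\omega|_{Z_s}$ is a K\"ahler form in the
class $\pi^*c_1(L)$. Restriction to a submanifold does not increase the
pointwise norm of a form, so
\[
N_p(t,s)\leq A^2\int_{Z_s}\frac{\omega^n}{n!}
=\frac{A^2m}{n!}\int_{X_t}c_1(L)^n.
\]
The right-hand side is a constant. On the other hand, $N_0$ has a positive
lower bound on the compact set
$\{(t,s)\in\overline C\times W:\max_{X_t}|s|=\delta^m\}$.

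(2) The pairs $(x,s)$ such that $s$ and its differential along the fiber vanish
at $x$ form an analytic subset of $\sX\times W$. Its image under the proper map
to $C\times W$ is the complement $\Sigma$ of $B$. By Remmert's theorem $\Sigma$
is analytic, and it is nowhere dense as $B\neq\emptyset$. Take a non-zero
holomorphic function near $(a,0)$ that vanishes on $\Sigma$, and expand it in
homogeneous polynomials in $s$. Since $\Sigma$ is stable under scaling of $s$,
each term vanishes on $\Sigma$. Let $P$ be a non-zero term.
\end{proof}

We now use the freedom to choose the derivative of $s$.

\begin{lemma}\label{lem:parallel}
Through every $(t_0,s_0)\in B$ there is a local holomorphic section $s(t)$
along which, at $t=t_0$,
\[
\Delta\log N_0\leq0,\qquad
\Delta\log N_p\geq\frac{N_p}{N_{p-1}}-\frac{N_{p+1}}{N_p}
\quad\text{whenever $p\geq1$ and $N_p>0$.}
\]
\end{lemma}

\begin{proof}
The second inequality holds along every section. Indeed $u_p=\theta u_{p-1}$
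gives
\[
\|u_p\|^2=\langle u_{p-1},\theta^*u_p\rangle\leq\|u_{p-1}\|\,\|\theta^*u_p\|.
\]
Hence $N_{p-1}>0$ and $\|\theta^*u_p\|^2/N_p\geq N_p/N_{p-1}$, and (H3)
applies.

Since $\theta^*u_0=0$, the first inequality follows from the equality case of
(H3) once we arrange that $D'u_0=0$ at $t_0$. Start with any section $s(t)$
through $s_0$. On the corresponding family of covers write
$\partial\beta_0=dt\wedge\eta$, and put $Z=Z_{s_0}$ and $\sigma=\sigma_{s_0}$.
By (H2), $\phi=D'u_0(t_0)$ is the projection of $\eta|_Z$ onto the holomorphic
forms. Since $\beta_0$ is an eigenform, so are $\eta|_Z$ and $\phi$. Hence the
meromorphic function $\phi/\sigma$ descends to $X_{t_0}$. By \eqref{eq:div} it
has at most a simple pole along the divisor of $s_0$, and no other poles. So
\[
s_1=-m\,\frac{\phi}{\sigma}\,s_0\in H^0(X_{t_0},K^m).
\]
Extend $s_1$ to the nearby fibers, and replace $s$ by $s+(t-t_0)s_1$. This does
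not change $Z$. To find its effect on $\eta|_Z$, work in a local frame of $K$
away from the zeros of $s$. There $y^m=s$ gives
\[
\partial\beta_0=y\Big(\frac{ds}{ms}\wedge\alpha_0+\partial\alpha_0\Big).
\]
At the points over $t_0$, the only change in this expression is that $s_1\,dt$
is added to $ds$. So $\eta|_Z$ changes by $\frac{s_1}{ms_0}\sigma=-\phi$ on a
dense open set, and by continuity on all of $Z$. The new value of $D'u_0(t_0)$
is $\phi-\phi=0$.
\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Theorem \ref{main:Schwarz}]
It suffices to prove the estimate for the $V$-disks $\gamma(Rt)$ with $R<1$,
and then to let $R\to1$. So assume that $\gamma$ is defined near
$\overline\bD$. Put $c_0=1$ and $c_p=n(n-1)\cdots(n-p+1)$. For the families
induced by local lifts of $\gamma$, and for regular $s$, define
\[
\mu_p(t,s)=\Big(\frac{N_p}{c_pN_0}\Big)^{1/p}\quad(1\leq p\leq n),
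\qquad\mu=\max_p\mu_p.
\]
By Lemma \ref{lem:lift}, $\sup_s\mu(t,s)$ does not depend on the lift; we take
it to be $0$ if $X_t$ has no regular section. It is bounded on $\overline\bD$
by Lemma \ref{lem:bounded}(1) and compactness. Hence
\[
M=\sup_{t\in\bD,\ s}\ (1-|t|^2)^2\mu(t,s)
\]
is finite. We shall show that $M\leq3n$. This proves the theorem, because then
$N_1/N_0=n\mu_1\leq3n^2(1-|t|^2)^{-2}$.

Assume that $M>0$. Take a maximizing sequence $(t_j,s_j)$ such that $t_j$
converges to a point $a$. Then $|a|<1$, since $\mu$ is bounded. Let
$C\Subset\bD$ be a disk with center $a$ and radius $r$, so small that $\gamma$
lifts and Lemma \ref{lem:bounded} holds on a neighborhood of $\overline C$. Let
$d$ be the degree of $P$ in $s$. The function $Q=|P|^2/N_0^{md}$ is invariant
under scaling of $s$, so it is a continuous function on the compact space
$\overline C\times\bP(W)$. Normalize $P$ so that $Q\leq1$. For $\ep>0$ put
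\[
\Phi_\ep=Q^\ep\,e^{-|t-a|^2}(1-|t|^2)^2\mu,
\]
with $\Phi_\ep=0$ where $Q=0$. As $\mu$ is bounded, and continuous where $Q>0$,
the function $\Phi_\ep$ is continuous on $\overline C\times\bP(W)$.

The set $\{Q>0\}$ is dense, so after a small perturbation we may assume that it
contains the points $(t_j,s_j)$. It follows that $\max\Phi_\ep\to M$ as
$\ep\to0$. Over $\partial C$, however, $\Phi_\ep\leq e^{-r^2}M$. For small
$\ep$ the maximum is therefore positive, and it is attained at a point
$(t_0,s_0)\in B$ with $t_0$ in the interior of $C$.

Choose $p$ such that $\mu_p=\mu$ at this point. There
$N_q\leq c_q\mu^qN_0$ for $0\leq q\leq n+1$, with equality for $q=p$. Hence
\begin{equation}\label{eq:gap}
\frac{N_p}{N_{p-1}}-\frac{N_{p+1}}{N_p}\geq(n-p+1)\mu-(n-p)\mu=\mu
\qquad\text{at }(t_0,s_0).
\end{equation}
Since $\mu_p\leq\mu$ everywhere, the point is still a maximum when $\mu$ is
replaced by $\mu_p$ in $\Phi_\ep$. Restrict to the section $s(t)$ of Lemma
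\ref{lem:parallel} and take logarithms. We find that the function
\[
\frac1p\log N_p-\Big(\frac1p+\ep md\Big)\log N_0+\ep\log|P|^2
-|t-a|^2+2\log(1-|t|^2),
\]
which is smooth near $t_0$, has a local maximum there. The term $\log|P|^2$ is
harmonic. Applying $\Delta$, and using Lemma \ref{lem:parallel} and
\eqref{eq:gap}, we get
\[
0\geq\frac{\mu}{p}-1-\frac{2}{(1-|t_0|^2)^2}
\geq\frac{\mu}{n}-\frac{3}{(1-|t_0|^2)^2}.
\]
Thus $\max\Phi_\ep\leq(1-|t_0|^2)^2\mu(t_0,s_0)\leq3n$. Letting $\ep\to0$ gives
$M\leq3n$.
\end{proof}

\section{Kobayashi $V$-hyperbolicity of the moduli spaces}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\neq x'$ be points of $\kM_H$. Take a chart $U=S/G$ whose base point $o$
lies over $x$, where $S$ is an analytic subset of an open set in $\bC^k$. Choose
$m$ and a regular section $s_o$ of $K^m$ on $X_o$; in the canonically polarized
case Bertini's theorem provides one for large $m$. Extend it to sections $s_b$
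on the nearby fibers. These are regular for $b$ close to $o$.

For such $b$ and for $w$ in the Zariski tangent space $T_bS\subset\bC^k$, let
$\kappa_b(w)$ be the Kodaira--Spencer class and put
\[
F(b,w)=\|\rho_{s_b}(\kappa_b(w))\|\,/\,\|\sigma_{s_b}\|.
\]
This function is continuous. Indeed, cover the family near $X_o$ by finitely
many product charts, with a partition of unity $\psi_i$, and let $w_i$ be the
lift of $w$ given by the $i$-th product structure. Then $\kappa_b(w)$ is
represented by the form that equals $\sum_i\db\psi_i\otimes(w_i-w_j)$ in the
$j$-th chart. This form is continuous in $(b,w)$, so (H1) applies.

By Lemma \ref{lem:injective} and the injectivity of $\kappa_o$, the function
$F$ is positive on the unit sphere of $T_oS$. The pairs $(b,w)$ with
$w\in T_bS$ form a closed subset of $S\times\bC^k$. By compactness of the unit
sphere and homogeneity, there are a neighborhood $S_0$ of $o$ and $c>0$ such
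that $F(b,w)\geq c|w|$ for all $b\in S_0$ and $w\in T_bS$. By Theorem
\ref{main:Schwarz}, every local lift $\tau$ to $S$ of every $V$-disk therefore
satisfies
\begin{equation}\label{eq:derivative}
|\tau'(t)|\leq\frac{2n}{c\,(1-|t|^2)}\qquad\text{whenever }\tau(t)\in S_0.
\end{equation}

Take a smooth function $\chi\geq0$ on $\bC^k$ with $\chi(o)>0$, supported in so
small a ball that $S\cap\operatorname{supp}\chi$ is a compact subset of $S_0$
containing no point over $x'$. The function $\sum_{g\in G}\chi\circ g$ on $S$
descends to a function $h$ on $U$ with compact support. This support is closed
in the Hausdorff space $\kM_H$, and we extend $h$ by zero. Then $h(x)>0=h(x')$.

Let $\gamma$ be any $V$-disk. By Lemma \ref{lem:lift}, near each point of $\bD$
the function $h\circ\gamma$ is either zero or equal to $\sum_g\chi\circ g\tau$
for a lift $\tau$ to $S$. Each $g\tau$ is again a lift, so
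\eqref{eq:derivative} applies to it wherever it meets the support of $\chi$.
Hence $h\circ\gamma$ is Lipschitz for the Poincar\'e distance, with constant
$\Lambda=2n|G|\sup|d\chi|/c$. This constant does not depend on $\gamma$.
Summing along a chain from $x$ to $x'$ and taking the infimum, we obtain
\[
d^V(x,x')\geq h(x)/\Lambda>0.
\]
The last assertion of the theorem now follows from \eqref{eq:decreasing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:isotrivial}]
The base $Y$ is connected, so the fibers have a common Hilbert polynomial $H$.
Near each point of $Y$ the family is a pull-back of the Kuranishi family of its
fiber. The moduli map $Y\to\kM_H$ is therefore a $V$-morphism, and it is
constant by Theorem \ref{main}.
\end{proof}

\begin{remark}\label{rem:CY}
In the Calabi--Yau case, \cite[Theorem 3]{Den19} also gives a K\"ahler
$V$-metric on $\kM_H$, that is, compatible invariant K\"ahler metrics on the
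spaces $S$, whose holomorphic bisectional curvature is non-positive and whose
holomorphic sectional curvature is bounded above by a negative constant. This
is the Hodge metric \cite{Lu99}, and the standard argument is already short.
Each $S$ is smooth by the Bogomolov--Tian--Todorov theorem. By Lemma
\ref{lem:injective}, $w\mapsto\theta_w$ embeds $T_S$ as a holomorphic subbundle
of $\operatorname{End}(\bigoplus_pE^p)$. The induced metric
$\operatorname{tr}(\theta_w\theta_w^*)$ depends only on the polarized family,
so it is a $V$-metric. Flatness of the Gauss--Manin connection shows that
$\theta$ is closed for the Chern connection and that $[\theta_v,\theta_w]=0$.
By the first fact the metric is K\"ahler. By the second and Griffiths' formula,
its bisectional curvature on unit vectors $v,w$ is at most
$-\|[\theta_v^*,\theta_w]\|^2$. A non-zero nilpotent matrix is never normal, so
by compactness this is, for $v=w$, at most a negative constant depending only
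on the middle Betti number. Rescaling the metric on each component of $\kM_H$
makes the constant uniform.
\end{remark}

\end{document}
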